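# Optimal Quantum Sensing of Magnetic Fields with Thermally Polarized Molecular Spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molecular spin ensembles can detect AC magnetic fields through microwave echoes alone, but they must work with a small thermal polarization $p$ that recovers only over a time $T_1$. Here we first prove that, under Markovian relaxation, the Fisher information of such a sensor is limited by the entropy it can discharge. For a large number $N$ of spins with $p\ll1$ and $T_2\ll T_1$, read through a resonator, no protocol has a sensitivity better than $S_*=\sqrt{8T_1}/(\gamma pT_2\sqrt N)$, even with entanglement, feedback or error correction. We then construct echo-detected sequences of global pulses that asymptotically reach $S_*$ for a narrow line and $(\pi/2)S_*$ for any inhomogeneous line. They improve on last-echo Dynamical Decoupling magnetometry by factors of 2.37 and 1.51, even when that scheme has a perfect detector. When receiver noise dominates, the gain is $2.13\sqrt n$, with $n$ the number of echoes per $T_2$. All results are analytical.

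## I. Introduction

Spin ensembles measure an AC field through the phase that they accumulate under a synchronized pulse train [1,2]. With Nitrogen-Vacancy centers this method has been improved by suppressing dipolar dephasing [3,4] and by using interactions to amplify the signal [5]. These experiments rely on optical pumping, which resets the spins to a highly polarized state before each shot.

Most molecular spins have no such reset. Bonizzoni, Ghirri, Santanni and Affronte [6] showed that VO(TPP) and BDPA ensembles on a microwave resonator nevertheless work as AC magnetometers. By reading the last echo of a Dynamical Decoupling sequence with 4–5 $\pi$ pulses, they obtained $10^{-10}$–$10^{-9}\ \mathrm{T}/\sqrt{\mathrm{Hz}}$. Echo detection has since been extended to non-periodic signals [7], and nanotesla fields have been sensed with about a hundred mechanically detected radicals [8]. Thermal polarization also underlies a continuous-wave ruby magnetometer [9].

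To our knowledge, the best sensitivity available to such sensors has not been determined. The known quantum limit under dephasing, $S\ge2/(\gamma\sqrt{NT_2})$ for a sinusoidal field, allows pure states and unlimited resets [10,11]. It lies about three orders of magnitude below what the scheme of Ref. [6] would give with a perfect detector. This leaves open whether squeezing, algorithmic cooling or sensing during the recovery time could close the gap.

In this work we close it from both sides. We prove a stronger limit that accounts for $p$ and $T_1$ and holds for arbitrary coherent control. We then give echo sequences that beat the projection-noise limit of the scheme of Ref. [6] and reach the new limit, including its numerical constant.

## II. Sensing Principle

We consider $N$ spins 1/2 with Pauli operators $X_k,Y_k,Z_k$, whose sums are $X,Y,Z$. As in the model of Ref. [6], the field $B\,b(t)$ modulates the Zeeman splitting. The waveform is known, with $|b|\le1$, and $B$ is to be estimated. The state of the spins and of an apparatus $A$ obeys

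$$
\dot\rho=-\tfrac i2\gamma B\,b(t)[Z,\rho]+\mathcal C_t\rho+\sum_k(\mathcal R_k+\mathcal D_k)\rho , \tag{1}
$$

$$
\mathcal R_k=\frac{1+p}{2T_1}\mathcal L[\sigma_k^+]+\frac{1-p}{2T_1}\mathcal L[\sigma_k^-],\qquad 
\mathcal D_k=\frac{\mathcal L[Z_k]}{2T_\phi}.
$$

Here $\mathcal L[J]\rho=J\rho J^\dagger-\frac12\{J^\dagger J,\rho\}$, $\gamma=g\mu_B/\hbar$ and $1/T_2=1/T_\phi+1/(2T_1)$. At the 6.91 GHz and 3 K of Ref. [6], $p=\tanh(\hbar\omega_0/2k_BT)=0.055$.

The control $\mathcal C_t$ is any $B$-independent Lindblad generator that is unital, meaning $\mathcal C_t\mathbb 1=0$. Instantaneous unital operations are also allowed. This covers every Hamiltonian, including pulses, static offsets, and dipolar, hyperfine and spin–photon couplings. It also covers measurement and feedback when the record is stored in $A$. The apparatus contains the resonator, the modes of its lines and loss channels, nuclear spins, ancillas and memories. Its dimension is finite but arbitrary.

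The sensitivity is $S=\delta B\sqrt t$, where $\delta B$ is the standard deviation of a locally unbiased estimate after a long total time $t$, including all waits. The quantum Fisher information $F$ of $\rho(t)$ gives $\delta B^2\ge1/F$ [12]. Our unit of sensitivity is

$$
S_*=\frac{\sqrt{8T_1}}{\gamma\,p\,T_2\sqrt N}. \tag{2}
$$

In a Carr–Purcell (CP) train, $\pi$ pulses about $y$ are applied at $\tau,3\tau,\dots$, the zeros of $b=\cos(\pi t/2\tau)$. The spins acquire phase at the mean rate $\beta\gamma B$, with $\beta=2/\pi$. A square wave has $\beta=1$.

Each echo is integrated with an even gate $G(u)$ of unit area, where $u$ is the time from the echo centre. A spin with offset $\Delta_k$ contributes with weight $w_k=\int G(u)\cos(\Delta_ku)\,du$. The measured quantity is therefore $W=\sum_kw_kY_k$, plus receiver noise of variance $v$. We define

$$
N_1=\sum_kw_k,\qquad N_2=\sum_kw_k^2,\qquad \lambda=\frac{N_2}{v},\qquad n=\frac{T_2}{2\tau},\qquad \Lambda=2n\lambda .
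$$

Thus $\lambda$ is the ratio of spin noise to receiver noise in one echo. We also set $S_0=(S_*/\beta)\sqrt{NN_2}/N_1$, which tends to $S_*/\beta$ for a short gate.

Our benchmark is the last-echo scheme of Ref. [6] with ideal pulses. The polarization recovers from zero for a time $aT_1$, a $\pi/2$ pulse is applied, and the echo at time $t_e$ is read. For $T_2\ll T_1$,

$$
S_{\rm last}^2=\min_{a,t_e}\frac{aT_1(N_2+v)}{\left[N_1p(1-e^{-a})\gamma\beta t_ee^{-t_e/T_2}\right]^2}
=2.27\,S_0^2\left(1+\frac1\lambda\right). \tag{3}
$$

The minimum has $t_e=T_2$, which corresponds to $n$ pulses, and $(1-e^{-a})^2/a=0.407$. No other placement of $\pi$ pulses over a whole number of half periods does better, since the phase is at most $\gamma B\int|b|\,dt$.

## III. Results

We first bound all protocols. Let $\mathcal E$ denote von Neumann entropy, and let $\Pi=-\sum_k\mathrm{Tr}[(\mathcal D_k\rho)\ln\rho]$ be the rate at which pure dephasing produces it. Proofs are given in Methods.

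**Result 1.** *For any control and any $B$-independent initial state,*

$$
F(t)\le\frac{\gamma^2T_\phi^2}{2}\left[\frac{N\,r(p)}{T_1}\,t+\Delta\mathcal E_A+2N\ln2\right], \tag{4}
$$

*where $\Delta\mathcal E_A$ is the entropy gained by the apparatus and*

$$
r(p)=\max_{0\le m\le p}(p-m)\operatorname{artanh}m\le\frac{p^2}{4}\min\left\{\frac{\operatorname{artanh}p}{p},\,1.12\right\}. \tag{5}
$$

*Moreover, whenever $\rho$ has full rank,*

$$
\dot F\le\tfrac12\gamma^2b(t)^2\,T_\phi^2\,\Pi . \tag{6}
$$

Equation (6) holds because a spin responds to the field only through its transverse coherence, and dephasing turns that same coherence into entropy. The three terms of Eq. (4) are the places where this entropy can go: the lattice, the apparatus and the spins themselves.

If the apparatus gains entropy at a mean rate at most $R$, Eq. (4) gives

$$
S\ \ge\ S_*\left(1-\frac{T_2}{2T_1}\right)\left[\frac{4r(p)}{p^2}+\frac{4RT_1}{Np^2}\right]^{-1/2}. \tag{7}
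$$

For resonator readout of a large ensemble, the term in $R$ is small. Channels of total bandwidth $\Delta\nu$ carry $\Delta\nu$ modes per second, and a mode with mean photon number $n_{\rm ph}$ holds entropy at most $1+\ln(1+n_{\rm ph})$. Even 100 MHz and an average power of 1 mW give $R\le3\cdot10^9\ \mathrm s^{-1}$. For comparison, $N=10^{13}$ and $T_1=5$ ms give $Np^2/4T_1=1.5\cdot10^{12}\ \mathrm s^{-1}$. A digitized record used for feedback adds at most its bit rate to $R$. Hence $S\ge S_*$ up to small corrections.

Next, we construct sequences that approach this limit. One shot has four steps.

1. Tip the magnetization from $z$ towards $x$.
2. Apply a CP train of duration $\ell T_2$ and record every echo.
3. At an echo centre, return the remaining magnetization to $+z$.
4. Wait for a time $aT_1$.

We use two versions. In the **equatorial** train, the first tip is $\pi/2$ and $\ell=a$. In the **tilted** train, most of the magnetization stays along $\pm z$ as a reserve. Small extra rotations about $y$ at the echo centres keep the transverse amplitude constant, and we require $2\ell>e^{2a}-1$.

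In both versions the echo at time $sT_2$ receives the weight

$$
f(s)=\psi(s)-\psi'(s),\qquad 
\psi(s)=1-\frac{\cosh q(s-\ell/2)}{\cosh(q\ell/2)},\qquad q=\sqrt{1+\Lambda}. \tag{8}
$$

The first echoes have negative weight. They measure the spin fluctuation present at the start of the shot, and the filter cancels it exactly.

The next two results concern small $B$, ideal pulses, and spins that interact only through the resonator. Radiation damping and measurement back-action during the trains are included. Both results hold in the limits of many echoes per $T_2$, large $N$, many shots and $T_2/T_1\to0$, taken in this order.

**Result 2.** *For any distribution of offsets and $q\ell>2$, both trains achieve*

$$
S^2\le S_0^2\left(1+\frac1\Lambda+\varepsilon\right)\frac{\cosh^2(a/2)}{1-2/(q\ell)} . \tag{9}
$$

*The back-action term $\varepsilon$ vanishes for the equatorial train. For the tilted train $\varepsilon\le N\kappa T_2p^2/2$, where $\kappa$ is the radiative relaxation rate of one spin.*

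At weak coupling both $\Lambda$ and $\varepsilon$ are small. A long tilted train with a short wait then gives $S\to S_0/\sqrt{2n\lambda}$, which improves on Eq. (3) by $2.13\sqrt n$.

At strong coupling we use the equatorial train. With $\Lambda=24$ and $a=1.2$ it gives $S^2\le2.20\,S_0^2$, already below Eq. (3) with a noiseless receiver. With $a=\Lambda^{-1/6}$ it gives $S\le S_0[1+O(\Lambda^{-1/3})]$. For a short gate this tends to $S_*$ for a square wave and to $(\pi/2)S_*$ for a sinusoid, whatever the line shape.

Finally, the factor $\pi/2$ can be removed by sensing only near a crest of the field. In the **crest** sequence, the equatorial train is replaced by a free precession of duration $aT_2$, centred on a crest. Two short, rapid echo trains read $Y$ just before and just after it.

**Result 3.** *Suppose that offsets are negligible and that the resonator is detuned during the free precession. As $\Lambda\to\infty$ and the readout trains are then shortened, the crest sequence achieves*

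$$
S^2\to S_*^2\,\frac{\sinh a}{a}\,\frac{\cosh^2(a/2)}{\bar b^{\,2}}, \tag{10}
$$

*where $\bar b$ is the mean of $b$ over the free precession. For a sinusoid of any fixed frequency, $S\to S_*$ as $a\to0$.*

These sequences use a bandwidth that does not grow with $N$, so Eq. (7) applies to them with a negligible $R$ term. In this limit the optimal sensitivity lies between $0.999\,S_*$ and $S_*$ at $p=0.055$. For every $p$ it lies between $0.94\,S_*$ and $S_*$.

## IV. Discussion

Table I compares the schemes for the same sample.

**Table I.** Limiting sensitivity to a sinusoidal field in units of $S_*$, for a short gate and $p\ll1$. Smaller is better.

| Scheme | Receiver noise dominant | Receiver noise negligible |
|---|---|---|
| Last echo [6], optimized | $2.37/\sqrt\lambda$ | 2.37 |
| Echo summation [13], with best weights, tip angle and flip-back [14] | $1.57/\sqrt{n\lambda}$ | – |
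| Result 2, any line shape | $1.11/\sqrt{n\lambda}$ | 1.57 |
| Result 3, narrow line | – | 1 |
| Any protocol, Result 1 | $\ge1$ | $\ge1$ |

If we take $n=5$, about the pulse number used in Ref. [6], the receiver-limited gain over the last echo is 4.7. The finite pulse spacing changes this value by less than 1% (Methods, Sec. E). The tilted train is also better by $\sqrt2$ than the best freely decaying echo train. In the opposite regime, a better detector alone, such as a projection-limited dispersive readout [15], cannot take the last-echo scheme below 2.37.

The limit $S_*$ exceeds that of Refs. [10,11] by the factor $\sqrt{2T_1/T_2}/p$. For the illustrative values $N=10^{13}$, $T_1=5$ ms and $T_2=5\ \mu$s, this factor is about 800 and $S_*=1.3\ \mathrm{pT}/\sqrt{\mathrm{Hz}}$. The scaling $\sqrt{T_1}/(pT_2)$ is familiar for repeated pulse experiments. Result 1 shows that entanglement and algorithmic cooling cannot change it, and Result 3 fixes the constant. The figure of merit for choosing a molecule and a temperature is therefore $pT_2\sqrt{N/T_1}$.

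Several ideas used here have precedents. Zhou proved that the Fisher information of one dephasing qubit stays bounded under unital control [16]. Entropy counting was used for dephasing quantum computers in Ref. [17]. Other work relates Fisher information to the cost of erasing a measurement record [18] and to steady-state dissipation in Gaussian bosonic systems [19]. We have not found the sharp many-spin inequality (6), or the limit (7), in earlier work.

Among the ingredients of the sequences, echo summation [13] and reduced tip angles and flip-back pulses [14] are standard. Holding a transverse Bloch component constant to improve on Ramsey sensing is due to Hecht *et al.* [20]. Tracking spin noise by nondemolition measurement is known in atomic magnetometry [21]. Our contribution is to combine these in an inductively detected echo train and to show that the combination reaches the optimum.

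The results have definite limits. We report no experiment and claim no measured record. The sequences need more pulses than those of Ref. [6], and we have not treated pulse errors, resonator ring-down or source phase noise. Result 1 allows dipolar couplings, but its $T_\phi$ describes only the Markovian dephasing that no control can refocus, and may exceed a measured memory time. Results 2 and 3 match it when that dephasing dominates. For a sinusoidal field and a broad line, a factor $\pi/2$ remains between our sequence and the bound.

### A. Conclusions

We have determined the optimal AC sensitivity of a large, weakly polarized spin ensemble with Markovian relaxation and resonator readout. It is $S_*=\sqrt{8T_1}/(\gamma pT_2\sqrt N)$, and global pulses with echo detection suffice to approach it. Any further gain at fixed $N$ and $T_2$ requires removing entropy from the spins faster, for example by optical pumping or through fast-relaxing partner spins.

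## V. Methods

### A. Proof of Result 1

We first assume that $\rho(0)$ has full rank, a property that the evolution preserves.

*Growth of the information.* The Fisher information is

$$
F=\sup_{L=L^\dagger}\left[2\,\mathrm{Tr}(L\,\partial_B\rho)-\mathrm{Tr}(\rho L^2)\right]. \tag{11}
$$

The maximizer satisfies $\partial_B\rho=\frac12\{L,\rho\}$. By stationarity, $L$ may be held fixed when differentiating in time. Writing Eq. (1) as $\dot\rho=\mathcal G\rho$, we obtain, as in Refs. [11,22],

$$
\dot F=\gamma b\,\langle i[Z,L]\rangle-\left\langle\mathcal G^\dagger(L^2)-\{L,\mathcal G^\dagger L\}\right\rangle .
$$

The operator in the last expectation equals $\sum_J[J,L]^\dagger[J,L]$, summed over all jump operators. Each term is positive, so we may keep only the jumps $Z_k/\sqrt{2T_\phi}$. Define the Hermitian operators $O_k=\frac i2[Z_k,L]$ and the ratios $c_k=\langle O_k\rangle^2/\langle O_k^2\rangle$, with $c_k=0$ if $O_k=0$. Then

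$$
\dot F\le\sum_k\left(2\gamma b\langle O_k\rangle-\frac{2}{T_\phi}\langle O_k^2\rangle\right)\le\frac{\gamma^2b^2T_\phi}{2}\sum_kc_k . \tag{12}
$$

The second step maximizes a quadratic in $\langle O_k^2\rangle^{1/2}$. Using $c_k\le1$ here would give the known limit. We bound $c_k$ by the entropy production instead.

*Entropy produced by dephasing.* The states $\rho$ and $Z_k\rho Z_k$ have equal entropy. The contribution of spin $k$ to $\Pi$ is therefore

$$
\Pi_k=\frac{\mathrm{Tr}[(\rho-Z_k\rho Z_k)\ln\rho]}{2T_\phi}=\frac{D(Z_k\rho Z_k\Vert\rho)}{2T_\phi},
$$

where $D$ is the relative entropy. Now $Z_kO_kZ_k=-O_k$. If a measurement of $O_k$ has outcome distribution $P(o)$ in $\rho$, it has distribution $P(-o)$ in $Z_k\rho Z_k$. Hence

$$
D(Z_k\rho Z_k\Vert\rho)\ge\sum_{o>0}[P(o)-P(-o)]\ln\frac{P(o)}{P(-o)}
\ge2\sum_{o>0}\frac{[P(o)-P(-o)]^2}{P(o)+P(-o)}\ge2c_k .
$$

The first step is monotonicity of relative entropy under measurement. The second uses $(x-y)\ln(x/y)\ge2(x-y)^2/(x+y)$. The third is the Cauchy–Schwarz inequality for $\langle O_k\rangle=\sum_{o>0}o\,[P(o)-P(-o)]$. This chain is a weak form of the uncertainty relations of Ref. [23]. It gives $c_k\le T_\phi\Pi_k$, and Eq. (12) becomes Eq. (6).

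*Entropy removed by the lattice.* Write $\mathcal E(\rho)=\mathcal E(\rho_k)+\mathcal E(\rho_{\rm rest})-I(k{:}{\rm rest})$. The map generated by $\mathcal R_k$ leaves $\rho_{\rm rest}$ unchanged and cannot increase the mutual information $I$. It therefore lowers $\mathcal E(\rho)$ no faster than it lowers $\mathcal E(\rho_k)$.

Let $\rho_k$ have a Bloch vector of length $m$ and polar angle $\theta$. Its entropy falls at the rate $\dot m\operatorname{artanh}m$, where under $\mathcal R_k$

$$
T_1\dot m=p\cos\theta-\tfrac m2(1+\cos^2\theta).
$$

For $m\le p$ this is at most $p-m$. For $m>p$ it is at most $(p^2-m^2)/2m<0$. Each spin thus discharges entropy at a rate at most $r(p)/T_1$.

*Balance.* Unital controls never lower the entropy, instantaneous controls never raise $F$, and $F(0)=0$. Integrating Eq. (6) gives

$$
F(t)\le\frac{\gamma^2T_\phi^2}{2}\left[\mathcal E(\rho(t))-\mathcal E(\rho(0))+\frac{N\,r(p)}{T_1}t\right].
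$$

This extends to any initial state by mixing in a vanishing amount of the maximally mixed state, since entropy is continuous and $F$ is lower semicontinuous by Eq. (11). Subadditivity and the Araki–Lieb inequality give $|\mathcal E(\rho)-\mathcal E(\rho_A)|\le N\ln2$ at both times. Equation (4) follows.

For Eq. (5), convexity gives $\operatorname{artanh}m\le(m/p)\operatorname{artanh}p$, which proves the first bound. It also gives $\operatorname{artanh}(px)\le p\operatorname{artanh}x$, so $r(p)\le p^2r(1)$. With $z=2\operatorname{artanh}m$ we have $r(1)=\max_zz/(1+e^z)$. This is below 0.28 because $e^z\ge e^{1.28}(z-0.28)$ and $0.28\,e^{1.28}>1$. ∎

### B. Model of the echo readout

We take equal spin–photon couplings and a resonator that is broad compared with the spin line and with $1/\tau$. Standard input–output theory [24] then adds the term $\Gamma\{(\bar n+1)\mathcal L[J]+\bar n\mathcal L[J^\dagger]\}$ to the spin master equation. Here $J=(Y-iX)/2$, $\Gamma$ is the Purcell rate, $\bar n$ is the thermal photon number, and $\kappa=(2\bar n+1)\Gamma$.

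The homodyne record has mean $\langle I(t)\rangle=\langle Y\rangle$. For $t\ge t'$,

$$
\langle I(t)I(t')\rangle=\xi\,\delta(t-t')+\mathrm{Tr}\left[Y\,\mathcal U_{t,t'}\left(\tfrac12\{Y,\rho(t')\}+i\chi[X,\rho(t')]\right)\right]. \tag{13}
$$

Here $\mathcal U$ is the propagator and $\chi$ is a real constant. The noise density $\xi$ includes the amplifier, and $v=\xi\int G^2du$. The spins start in thermal equilibrium. During the waits we take them to relax independently, as they do if the resonator is detuned.

Let $\eta(t)=\pm1$ change sign at each $\pi$ pulse, and let $u(t)=\int_0^t\eta\,dt'\in[-\tau,\tau]$. In the frame that follows the $\pi$ pulses and the offsets, $(X_k,Y_k,Z_k)$ becomes $(\eta X_k(u),Y_k(u),\eta Z_k)$, with

$$
X_k(u)=X_k\cos\Delta_ku-Y_k\sin\Delta_ku,\qquad Y_k(u)=Y_k\cos\Delta_ku+X_k\sin\Delta_ku .
$$

We let $\tau\to0$ at fixed $\Delta_k\tau$ and fixed gate shape, keeping the field synchronized. The propagator then converges, uniformly on bounded intervals, to that of the cycle-averaged generator [25]. In one cycle each value of $u$ occurs once with each sign of $\eta$. All terms odd in $\eta$ cancel, including radiation damping, and we obtain

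$$
\bar{\mathcal G}=-\tfrac i2[\gamma\beta BZ+\Omega Y,\,\cdot\,]+\sum_k\left(\mathcal R_k|_{p=0}+\mathcal D_k\right)+\frac\kappa4\,\overline{\mathcal L[X(u)]+\mathcal L[Y(u)]}. \tag{14}
$$

The bar averages over $u$, and $2\tau\Omega(t)$ is the extra rotation at each echo. The commutator in Eq. (13) is also odd in $\eta$ and cancels. Since $G$ is even, $\int G(u)Y(u)\,du=W$.

The last term of Eq. (14) is a sum of double commutators. It maps operators on any set of spins to operators on the same set, so the one-spin and two-spin equations close exactly. On one spin it only adds $\kappa$ to $1/T_1$ and $\kappa/2$ to $1/T_2$, which we absorb in these rates. On two spins it also gives the cross term

$$
\mathcal K_{kl}=-\frac\kappa4\sum_{P=X,Y}\overline{[P_k(u),[P_l(u),\cdot\,]]},\qquad 
\mathcal K_{kl}(Y_kY_l)=\kappa\,\overline{\cos(\Delta_k-\Delta_l)u}\;Z_kZ_l .
$$

We now use the time $s=t/T_2$. Let $\mathbf m$ be the Bloch vector, which is the same for all spins in this frame. Set $M=\partial_B\langle W\rangle$ and $V=\langle W^2\rangle$, all at $B=0$. Equation (14) gives

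$$
M'=-M+\gamma\beta T_2N_1m_x,\qquad V'=-2V+Q, \tag{15}
$$

$$
Q=2N_2+\kappa T_2\sum_{k\ne l}w_kw_l\,\overline{\cos(\Delta_k-\Delta_l)u}\;\langle Z_kZ_l\rangle .
$$

By Eq. (13), the gated record has covariance

$$
C(s,s')=e^{-|s-s'|}\,V(\min(s,s'))+\frac{2N_2}{\Lambda}\delta(s-s'). \tag{16}
$$

It remains to bound $Q$. The cross term has norm at most $2\kappa$, and the two-spin evolution is a contraction. Duhamel's formula therefore gives $|\langle Z_kZ_l\rangle-m_z^2|\le2\kappa t$ after a total time $t$. Using $(\sum_k|w_k|)^2\le NN_2$, we find

$$
Q\le2N_2\left(1+\varepsilon+N\kappa^2T_2t\right),\qquad 
\varepsilon=\frac{\kappa T_2\max m_z^2}{2N_2}\;\overline{\Big|\sum_kw_ke^{i\Delta_ku}\Big|^2}, \tag{17}
$$

where the maximum is over the train. We take $N\to\infty$ at fixed $N\kappa$ and $\Lambda$, so the term $N\kappa^2T_2t$ vanishes. Equation (17) gives $\varepsilon\le N\kappa T_2p^2/2$ in general, and $\varepsilon=0$ when $m_z=0$.

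### C. Proof of Result 2

*Filter.* Let $\Theta$ be the record of one shot integrated against $f=\psi-\psi'$, where $\psi$ is continuous, piecewise smooth and zero at both ends. Then $\int_s^\ell f(s')e^{-(s'-s)}ds'=\psi(s)$, so the first term of Eq. (16) contributes $2\int fV\psi$ to the variance. Integrating by parts with Eq. (15) gives

$$
\partial_B\langle\Theta\rangle=\gamma\beta T_2N_1\int\psi\,m_x\,ds,\qquad 
\mathrm{Var}\,\Theta=\int Q\psi^2ds+\frac{2N_2}{\Lambda}\int(\psi^2+\psi'^2)\,ds . \tag{18}
$$

The initial spin variance has dropped out. Any correlation with an earlier shot decays as $e^{-s}$, and $\int fe^{-s}ds=\psi(0)=0$. Different shots are therefore uncorrelated, and

$$
S^2=\frac{aT_1\,\mathrm{Var}\,\Theta}{(\partial_B\langle\Theta\rangle)^2}. \tag{19}
$$

The function in Eq. (8) satisfies $0\le\psi\le1$ and $q^2\psi-\psi''=q^2$. Its integral is $K=\ell-(2/q)\tanh(q\ell/2)\ge\ell-2/q$. It follows that $\int(q^2\psi^2+\psi'^2)\,ds=q^2K$ and $\int\psi^2ds\le K$. Equations (17) and (18) give

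$$
\mathrm{Var}\,\Theta\le2N_2K\left(1+\frac1\Lambda+\varepsilon\right). \tag{20}
$$

*Magnetization.* For $T_2/T_1\to0$, the Bloch equations during the train are $m_x'=\Omega T_2m_z-m_x$ and $m_z'=-\Omega T_2m_x$. Both trains are designed to shrink $|\mathbf m|$ from $m_0$ to $m_0e^{-a}$. The wait restores $m_0$ if $m_0=p(1-e^{-a})+m_0e^{-2a}$, that is,

$$
m_0=\frac{p}{1+e^{-a}},\qquad m_0^2e^{-a}=\frac{p^2}{4\cosh^2(a/2)} . \tag{21}
$$

One shot acts on $\mathbf m$ as an affine contraction, so this periodic regime is reached from any initial state.

For the equatorial train, $\Omega=0$, $m_z=0$ and $m_x=m_0e^{-s}$. Since $\psi$ is symmetric about $a/2$, Jensen's inequality gives $\int\psi m_x\,ds\ge\mu K$ with $\mu=m_0e^{-a/2}$.

For the tilted train, choose the first tip so that $m_x=\mu$, now with $\mu^2=m_0^2(1-e^{-2a})/2\ell$. Set $\Omega T_2=\mu/\sqrt{m_0^2-\mu^2-2\mu^2s}$. Then $m_x=\mu$ throughout, and $|\mathbf m|^2=m_0^2-2\mu^2s$ ends at $m_0^2e^{-2a}$. The condition $2\ell>e^{2a}-1$ keeps the square root positive. Here $\int\psi m_x\,ds=\mu K$ and $\mu^2\ell=m_0^2e^{-a}\sinh a$.

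In both cases $\mu^2\ell\ge ap^2/[4\cosh^2(a/2)]$. Equations (18)–(20) give

$$
S^2\le\frac{2aT_1N_2\,(1+1/\Lambda+\varepsilon)}{\gamma^2\beta^2T_2^2N_1^2\,\mu^2K}\le S_0^2\left(1+\frac1\Lambda+\varepsilon\right)\frac{\ell}{K}\cosh^2\frac a2 ,
$$

which implies Eq. (9). ∎

### D. Proof of Result 3

Let the free precession occupy $0\le s\le a$, with a readout train of length $\delta$ on each side. In these trains we let $\tau\to0$ at fixed field frequency, so the field averages out. With no offsets, $N_1=N_2=N$. Equations (15) and (18) hold with $\beta$ replaced by $0$ during the trains and by $b$ between them. Since $m_z=0$, we have $Q=2N$.

Choose $\psi=e^s$ on $[0,a]$, falling linearly to zero across each train. Then $f=0$ on $[0,a]$, so no record is needed while the resonator is detuned. Letting $\Lambda\to\infty$ and then $\delta\to0$ in Eq. (18), with $m_x=m_0e^{-s}$, gives

$$
\partial_B\langle\Theta\rangle\to\gamma T_2Nm_0\,a\,\bar b,\qquad \mathrm{Var}\,\Theta\to N(e^{2a}-1).
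$$

Equation (21) is unchanged. Aligning each shot with a crest alters the wait by less than one period, which is negligible as $T_1/T_2\to\infty$. Equation (19) now gives Eq. (10). ∎

### E. Echo summation and finite pulse spacing

For the second row of Table I, let the train decay freely from a transverse amplitude $\mu$, with $\Lambda\ll1$. Then $M=\gamma\beta T_2N_1\mu\,se^{-s}$, and the best weights give an inverse variance $(\Lambda/2N_2)\int_0^\ell M^2ds$ per shot. The shot lowers $|\mathbf m|^2$ by at least $2\mu^2\int_0^\ell e^{-2s}ds$. The lattice restores $|\mathbf m|^2$ at a rate at most $p^2/2T_1$. Since $\int_0^\ell s^2e^{-2s}ds\le\frac12\int_0^\ell e^{-2s}ds$, we obtain $S^2\ge2S_0^2/\Lambda$. Long trains with small tips and short waits approach this value.

The tilted train can also be solved at finite spacing $h=2\tau/T_2=1/n$, for a short gate and negligible back-action. Restore $m_x=\mu$ after each echo. The slopes of successive echoes obey $M_{j+1}=e^{-h}(M_j+\gamma\beta T_2N\mu h)$ and tend to $\gamma\beta T_2N\mu h/(e^h-1)$. The sum of a long train has variance $v+N\coth(h/2)$ per echo. Each echo lowers $|\mathbf m|^2$ by $\mu^2(1-e^{-2h})$, and short waits restore it at the rate $p^2/2T_1$. Combining these gives

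$$
S=S_0\,\frac{\sinh h}{h}\sqrt{1+\frac{\tanh(h/2)}{\lambda}}\ \le\ S_0\,\frac{\sinh h}{h}\sqrt{1+\frac1\Lambda}.
$$

For $n=5$, $\sinh h/h=1.007$.

**Data Availability.** No experimental or simulated data were produced.
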